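# The Rényi entropies of the critical Ising chain above the Shannon point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the constant term in the Rényi entropy of the spin distribution of the critical Ising chain on a large circle, for every real index $n>1$. It equals $\log 2$, as conjectured by Stéphan, Misguich and Pasquier in 2010. We also prove that the $n$th power of this distribution has long range order for all $n>1$. The starting point is a Cauchy product formula, which describes the spins by means of independent arcs. Correlation inequalities show that raising to the power $n$ suppresses the long arcs, and a renewal argument then gives the constant.

## 1. Introduction

Consider $L\ge3$ sites on a circle, labeled by $\mathbb Z_L$, each carrying a spin $\sigma_j=\pm1$. For $I\subseteq\mathbb Z_L$, let $\sigma^I$ be the configuration obtained by reversing the spins in $I$. The *critical Ising chain* is the operator

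$$
(H\phi)(\sigma)=-\sum_j\sigma_j\sigma_{j+1}\,\phi(\sigma)-\sum_j\phi(\sigma^{\{j\}}).\tag{1.1}
$$

By the Perron–Frobenius theorem, its lowest eigenvalue has a unique eigenvector $\psi$ with value 1 at the all-plus configuration. This vector is positive, rotation invariant and *even*, i.e., $\psi(-\sigma)=\psi(\sigma)$. Let $p$ be the probability distribution proportional to $\psi^2$. It is also the law of the spins on a circle in the critical Ising model on the cylinder $\mathbb Z_L\times\mathbb R$. For $n>0$, $n\neq1$, set

$$
R_n(L):=\frac1{1-n}\log\sum_\sigma p(\sigma)^n,\qquad \mu_L(\sigma):=\frac{p(\sigma)^n}{\sum_{\sigma'}p(\sigma')^n}.\tag{1.2}
$$

The quantity $R_n(L)$ is the *Rényi entropy* of index $n$. When $2n$ is an integer, $\mu_L$ is the law of the spins on the binding of a "book" of $2n$ critical half-cylinders.

On the basis of computations for $L\le44$, Stéphan, Misguich and Pasquier [20] conjectured that

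$$
R_n(L)=a_nL+r_n+o(1),\qquad L\to\infty,\tag{1.3}
$$

with $r_n=0$ for $n<1$ and $r_n=\log2$ for $n>1$. The expected reason for the jump is that the binding orders as soon as there are more than two pages (see [2][9][19]). Duminil-Copin, Garban and Tassion [5] proved such ordering on the square lattice for sufficiently many pages, and for three pages if the couplings along the binding are large enough. More recently, Rajabpour [17] represented $p$ by independent long range edges and analyzed (1.3) order by order in the resulting expansion, leaving the control of all orders as an open problem. We are not aware of an earlier proof of (1.3) for any finite $n>1$.

In this paper we prove the conjecture for all real $n>1$, and we show that $\mu_L$ has long range order in the same range. We do not treat $n<1$.

Section 2 presents two exact expressions for $\psi$, one as a Pfaffian and one as a sum over arcs. Section 3 contains the correlation inequalities we need. In Section 4 we combine them with the Pfaffian to show that reversing a long interval makes $\mu_L$ nearly singular to itself. Section 5 uses this to cut the circle open, and finds a renewal structure on the resulting segments. The constant term is obtained in Section 6 (Theorem 6.1), and long range order in Section 7 (Theorem 7.1).

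Throughout, $n>1$ is fixed and $d(x,y)$ is the distance on $\mathbb Z_L$. The positive constants $c$, $C$ depend only on $n$, while $c_M$, $C_M$ may also depend on a cutoff $M$. Their values may change from line to line.

## 2. Two expressions for the ground state

Let *bond* $j$ join the sites $j$ and $j+1$, for $j=0,\dots,L-1$. The *walls* of $\sigma$ are the bonds whose two spins differ. They form a set $X=X(\sigma)$ of even size, and each such set comes from exactly two configurations.

Set $\theta_m=(2m-1)\pi/L$ and $\tau_m=\tan\frac{\pi-\theta_m}4$, and define an antisymmetric matrix $F$, indexed by the bonds, by

$$
F_{jk}=F(k-j),\qquad F(r):=\frac1L\sum_{m=1}^L\tau_m\sin(\theta_mr).
$$

Writing $F_X$ for a principal submatrix, we have

$$
\psi(\sigma)=\operatorname{Pf}F_{X(\sigma)}.\tag{2.1}
$$

This is the classical solution of the chain [16], expressed in terms of walls. Indeed, let $c_j^\dagger$ be the Jordan–Wigner fermion creating a wall at $j$, with $c_L=-c_0$. On even functions, $H$ acts as

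$$
-\sum_j(1-2c_j^\dagger c_j)-\sum_j(c_j^\dagger-c_j)(c_{j+1}^\dagger+c_{j+1}).
$$

Diagonalizing in each pair of Fourier modes $\pm\theta_m$ gives the ground state $\exp(\sum_{j<k}F_{jk}c_j^\dagger c_k^\dagger)|0\rangle$, which is (2.1).

An *arc* is a pair $e=(j,r)$ with $j\in\mathbb Z_L$ and $r\ge1$. It has *length* $r$, its *ends* are the bonds $j$ and $j+r$, and it *covers* the sites $j+1,\dots,j+r$, all taken modulo $L$. Its weight is

$$
\lambda_e=\lambda(r):=\frac14\log\frac{4r^2}{4r^2-1}.
$$

A *current* $\omega$ is a finite multiset of arcs, and its weight is $\prod_e\lambda_e^{\omega_e}/\omega_e!$. Its *boundary* is the set of bonds that occur an odd number of times as ends. Denote by $Z(X)$ the total weight of the currents with boundary $X$.

The following is the representation found by Rajabpour [17]. We let the arcs wind around the circle, which makes their weights independent of $L$.

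**Theorem 2.1.** *We have $2p(\sigma)=(2/\pi)^{L/4}Z(X(\sigma))$.*

*Proof.* By (2.1), the wall set equals $X$ with probability $\det F_X/\det(1+F)$. Therefore, for any set $S$ of bonds, the mean of $(-1)^{|X\cap S|}$ is $\det G_S$, where $G=(1-F)(1+F)^{-1}$.

On the vector $(e^{i\theta_mk})_k$, the matrix $F$ has eigenvalue $i\tau_m$, so $G$ has eigenvalue $e^{i(\theta_m-\pi)/2}$. Hence $\det G=1$ and

$$
G_{jk}=\frac1{L\sin\left(\pi(j-k+\frac12)/L\right)}.
$$

Cauchy's determinant formula gives

$$
\det G_S=G_{00}^{|S|}\prod_{\substack{j<k\\ j,k\in S}}\gamma(k-j),\qquad
\gamma(r):=\frac{\sin^2(\pi r/L)}{\sin(\pi(r-\frac12)/L)\,\sin(\pi(r+\frac12)/L)}.
$$

Taking for $S$ the set of all bonds, we find $G_{00}=\prod_{r=1}^{L-1}\gamma(r)^{-1/2}$. Thus

$$
\det G_S=\prod_{j\in S,\ k\notin S}\gamma(k-j)^{-1/2}.
$$

By Euler's product for the sine, $\frac14\log\gamma(r)=\sum_{\ell\in\mathbb Z}\lambda(|r+\ell L|)$. It follows that $\det G_S=\exp(-2\sum\lambda_e)$, the sum being over the arcs with exactly one end in $S$.

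This is also the mean of $(-1)^{|X\cap S|}$ when $X$ is the boundary of a Poisson process of arcs with intensities $\lambda_e$. The two laws of $X$ therefore agree. By Wallis's product, the total intensity is $\frac L4\log\frac\pi2$, which completes the proof. $\square$

We will often change a few spins. Let $Z'$ be defined like $Z$, using only a subfamily of the arcs. If this subfamily contains the arc of length one covering the site $j$, then separating the even and odd multiplicities of that arc shows that

$$
Z'(X(\sigma^{\{j\}}))\le\coth(\lambda(1))\,Z'(X(\sigma)).\tag{2.2}
$$

We also need the size of the entries of $F$.

**Lemma 2.2.** *For $0<r<L$ and $d=\min(r,L-r)$ we have*

$$
\frac\pi4\le L\sin\left(\frac{\pi r}L\right)F(r)\le1+\frac2d.
$$

*In particular, $F(r)\ge1/(4d)$.*

*Proof.* Set $\Delta_m=\tau_m-\tau_{m+1}$. Summation by parts gives

$$
2L\sin\left(\frac{\pi r}L\right)F(r)=\sum_{m=1}^{L-1}\Delta_m\left(1-\cos\frac{2\pi mr}L\right).
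$$

Now $\Delta_m$ is the integral of $\frac14\sec^2\frac{\pi-\theta}4$ over $[\theta_m,\theta_{m+1}]$. Thus the $\Delta_m$ lie in $[\frac\pi{2L},\frac\pi L]$, first decrease and then increase, and have sum less than 2. The lower bound follows at once.

The partial sums of $\cos(2\pi mr/L)$ are at most $L/(2d)$ in absolute value. A second summation by parts therefore gives $|\sum_m\Delta_m\cos(2\pi mr/L)|\le\pi/d$, and the upper bound follows. $\square$

## 3. Correlation inequalities for the ground state

A positive function $\phi$ on $\{\pm1\}^V$ is *log-supermodular* if $\phi(s\vee s')\phi(s\wedge s')\ge\phi(s)\phi(s')$. It is enough to check this when $s$ and $s'$ differ at two places. The property is preserved by products, positive powers, and fixing or summing out variables [10]. Under a log-supermodular measure, increasing functions are positively correlated (the FKG inequality [7]).

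A *ferromagnet* is a weight $\exp(\sum J_{uv}s_us_v)$ on $\{\pm1\}^V$, with $V$ finite and $J_{uv}\ge0$. We use the Griffiths and Ginibre inequalities [8] in the following form. If some spins are fixed to be $+$, the logarithm of the partition function has non-negative first and second derivatives in the couplings. Fixing those spins to other values instead does not increase any $\langle s_us_v\rangle$.

Apply $e^{-tH}$ to the constant function, use the Lie product formula, and let $t\to\infty$. This expresses $\psi(\sigma)$ as a limit of ratios $\Phi(\sigma)/\Phi(+)$, where $\Phi(\sigma)$ is the partition function of a ferromagnet on a set $V\supset\mathbb Z_L$ with the spins on $\mathbb Z_L$ fixed to be $\sigma$. In particular, $\psi$ is log-supermodular. We need a strict version of this fact.

**Lemma 3.1.** *The function $(4/3)^{|X(\sigma)|/2}\,\psi(\sigma)$ is log-supermodular.*

*Proof.* Fix $j$, and let subscripts indicate the values of $(\sigma_j,\sigma_{j+1})$. We must show that $\psi_{++}\psi_{--}\ge\frac43\psi_{+-}\psi_{-+}$. Choose the other spins so as to minimize $\psi_{++}\psi_{--}/(\psi_{+-}\psi_{-+})$.

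Set $g^k(\sigma)=\psi(\sigma^{\{k\}})/\psi(\sigma)$. By log-supermodularity, $g^k$ is monotone in the spins other than $\sigma_k$, in the same direction for all of them. It therefore lies between $F(1)$ and $1/F(1)$, and so $g^k\le4$ by Lemma 2.2.

The eigenvalue equation says that $\sum_kg^k+\sum_k\sigma_k\sigma_{k+1}$ is constant. Apply to it the operator $\nabla g=g_{++}-g_{+-}-g_{-+}+g_{--}$. The second sum contributes 4. For $k\ne j,j+1$, minimality gives $g^k_{++}g^k_{--}\ge g^k_{+-}g^k_{-+}$, and hence

$$
\nabla g^k\ge(g^k_{+-}-g^k_{--})(g^k_{-+}-g^k_{--})/g^k_{--}\ge0.
$$

Thus $-\nabla(g^j+g^{j+1})\ge4$, which reads

$$
\frac{(\psi_{++}+\psi_{--})(\psi_{+-}+\psi_{-+})}{\psi_{+-}\psi_{-+}}
\left(1-\frac{\psi_{+-}\psi_{-+}}{\psi_{++}\psi_{--}}\right)\ge4.
$$

The first factor is a sum of four values of $g^j$ and $g^{j+1}$, so it is at most 16. The statement follows. $\square$

The next three results use Lebowitz's method of duplicate variables [14]. Given two copies $s$, $s'$ of a ferromagnet, let $A=\{u:s_u=s'_u\}$. Set $J^A_{uv}=2J_{uv}$ if $u,v\in A$, and $J^A_{uv}=0$ otherwise. Then

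$$
\sum J_{uv}(s_us_v+s'_us'_v)=\sum\left(J^A_{uv}+J^{A^c}_{uv}\right)s_us_v.\tag{3.1}
$$

Let $\Phi_A$ be the partition function on $V$ with couplings $J^A$. These couplings are increasing and supermodular in $A$. By the Griffiths inequalities, $\Phi_A$ and $\Phi_{A^c}$ are therefore log-supermodular functions of $A$. This remains true if some spins are fixed to be $+$, or if non-negative couplings independent of $A$ are added.

**Lemma 3.2.** *If $R$ is even and log-supermodular, its mean $\langle R\rangle$ in a ferromagnet is a non-decreasing function of each coupling.*

*Proof.* The derivative in $J_{uv}$ is the mean of $(s_us_v-s'_us'_v)R(s)$ over two independent copies. Condition on $A$. The first factor equals $2s_us_v$ if exactly one of $u,v$ is in $A$, and 0 otherwise.

By (3.1), the conditional law of $s$ is a ferromagnet. Multiplied by $R$, it is still even and log-supermodular. The FKG inequality then shows that the conditional mean of $s_us_vR(s)$ is non-negative. $\square$

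Let $I=\{1,\dots,m\}$ with $0<m<L$. Write $\sigma=(\alpha,\beta)$, where $\alpha$ consists of the spins in $I$ and $\beta$ of the others. Set

$$
W(\alpha,\beta):=\psi(\alpha,\beta)\,\psi(\alpha,-\beta)=\psi(\sigma)\,\psi(\sigma^I).
$$

Log-supermodularity gives

$$
\psi(\alpha,+)\,\psi(+,\beta)\le\psi(\alpha,\beta).\tag{3.2}
$$

It turns out that $W$ satisfies the opposite inequality.

**Proposition 3.3.** *We have $W(\alpha,\beta)\,W(+,+)\le W(\alpha,+)\,W(+,\beta)$.*

*Proof.* It suffices to prove this with $\Phi$ in place of $\psi$. By (3.1), $W(\alpha,\beta)$ is then a constant multiple of

$$
\sum_A\Phi_A(\alpha)\,\Phi_{A^c}(\beta),
$$

where the arguments indicate the fixed spins, and $A$ ranges over the sets with $A\cap\mathbb Z_L=I$.

Give $A$ the log-supermodular weight $\Phi_A(+)\Phi_{A^c}(+)$. Then $W(\alpha,\beta)/W(+,+)$ is the mean of the product of $\Phi_A(\alpha)/\Phi_A(+)$ and $\Phi_{A^c}(\beta)/\Phi_{A^c}(+)$. By Ginibre's inequality, the first of these ratios decreases with $A$ and the second increases. By FKG, the mean of their product is at most the product of their means. $\square$

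Write $\psi_\pm(\alpha)=\psi(\alpha,\pm)$, and let $N(\alpha)$ be the number of walls among the bonds $1,\dots,m-1$. For $0<y\le1$, define

$$
Q(y):=\frac{\sum_\alpha y^{N}\psi_+\psi_-}{\sum_\alpha y^{N}\psi_+^2}.
$$

**Proposition 3.4.** *If $R(\alpha)$ is even and log-supermodular, then*

$$
\sum_\alpha R\,y^N\psi_+\psi_-\le Q(y)\sum_\alpha R\,y^N\psi_+^2.
$$

*Proof.* Replace $\psi$ by $\Phi$, and merge the sites of $\mathbb Z_L\setminus I$ into one vertex $v$. Consider two copies $s$, $s'$ that agree on $I$, with the additional weight $Ry^N$. Since this weight is even, the pairs with $s_v=s'_v$ produce twice the sum on the right, and those with $s_v\ne s'_v$ twice the sum on the left.

Up to a constant, $y^N$ is a ferromagnet on $I$, and we include its couplings in $\Phi_A$. By (3.1), the pairs with a given $A\supseteq I$ have total weight proportional to $\Phi_A\Phi_{A^c}\langle R\rangle_A$, where the mean refers to the ferromagnet defining $\Phi_A$.

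By Lemma 3.2, $\langle R\rangle_A$ increases with $A$. Under the log-supermodular weight $\Phi_A\Phi_{A^c}$, its mean given $v\notin A$ is therefore at most its mean given $v\in A$. This is the stated inequality. $\square$

## 4. The effect of reversing an interval

From now on, $\mathbb E$ and $\mathbb P$ refer to $\mu_L$. Let $I$ be an interval of $m$ sites, $0<m<L$, and set $d=\min(m,L-m)$ and $\rho_I=p(\sigma^I)/p(\sigma)$.

**Theorem 4.1.** *There is $\delta=\delta(n)\in(0,1)$ such that*

$$
\mathbb E\,\rho_I^{n/2}\le Cd^{-\delta}\qquad\text{and}\qquad\mathbb E\,\rho_I\le Cd^{-\delta}.\tag{4.1}
$$

**Remark 1.** For $n=1$ one has $\mathbb E\rho_I=1$, and the arcs of length $r$ have density of order $r^{-2}$. A given site is then covered at all scales. For $n>1$, (4.1) lowers this density to $O(r^{-2-\delta})$, which is enough to leave a positive fraction of the sites uncovered.

The proof rests on the following estimate. What matters is that the exponent is strictly larger than $1/2$.

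**Lemma 4.2.** *Let $0<y<1$, and choose $s\in(\frac14,\frac12)$ with $y\tan(\pi s)<1$. Then $Q(y)\le Cd^{-2s}$, with $C$ depending only on $y$ and $s$.*

*Proof.* Let $K$ be the restriction of $yF$ to the bonds $0,\dots,m$. As $\alpha$ varies, the wall set $X$ of $(\alpha,+)$ runs over the even subsets of $\{0,\dots,m\}$, and $(\alpha,-)$ has wall set $X\triangle\{0,m\}$. By (2.1),

$$
Q(y)\le\frac1{y\det(1+K)}\sum_X\operatorname{Pf}K_X\operatorname{Pf}K_{X\triangle\{0,m\}}.\tag{4.2}
$$

Consider the minor of $1+K$ with rows $(m,1,\dots,m-1)$ and columns $(0,1,\dots,m-1)$. It is the sum, over $Y\subseteq\{1,\dots,m-1\}$, of the minors of $K$ with rows $(m,Y)$ and columns $(0,Y)$. By Cayley's identity (see [13]), such a minor equals

$$
-\operatorname{Pf}K_Y\operatorname{Pf}K_{Y\cup\{0,m\}}\ \ (|Y|\text{ even}),\qquad
-\operatorname{Pf}K_{Y\cup\{0\}}\operatorname{Pf}K_{Y\cup\{m\}}\ \ (|Y|\text{ odd}).
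$$

Each of these products occurs twice in (4.2). By Cramer's rule,

$$
Q(y)\le\frac2y\left|\left((1+K)^{-1}\right)_{m0}\right|.\tag{4.3}
$$

We bound this entry by conjugating with a weight, as in Combes and Thomas [4]. Let $M$ be a large integer, to be chosen in terms of $y$ and $s$. Since $Q(y)\le1$ by the Cauchy–Schwarz inequality, we may assume $d>2M$. For $-\frac12\le x\le m+\frac12$, set

$$
t(x):=\log\frac{\sin(\pi(x+M)/L)}{\sin(\pi(m+M-x)/L)}.
$$

This function is increasing. Both $t'$ and $t''/t'$ are $O(1/M)$, as each is a combination of two terms $\frac\pi L\cot\frac{\pi z}L$ with $M-\frac12\le z\le L-M$. Writing $t_j=t(j)$ and $t'_j=t'(j)$, the addition formula for the sine gives

$$
\frac\pi{L\sin(\pi|j-k|/L)}=\frac{\sqrt{t'_jt'_k}}{2\sinh(|t_j-t_k|/2)}.\tag{4.4}
$$

Let $D=\operatorname{diag}(e^{st_j})$. The symmetric part of $D(1+K)D^{-1}$ is $1+yS$, where $S_{jk}=F_{jk}\sinh(s(t_j-t_k))$. By Lemma 2.2 and (4.4), for $j\ne k$ we have

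$$
|S_{jk}|\le\left(1+\frac2{d(j,k)}\right)\sqrt{t'_jt'_k}\;\varphi(t_j-t_k),\qquad
\varphi(x):=\frac{\sinh(sx)}{2\pi\sinh(x/2)}.
$$

The function $\varphi$ is bounded, $|(\log\varphi)'|\le\frac12$, and $\int_{\mathbb R}\varphi=\tan(\pi s)$. Comparing the $k$th term with an integral over $[k-\frac12,k+\frac12]$, we obtain

$$
\sum_kt'_k\,\varphi(t_j-t_k)\le(1+O(1/M))\tan(\pi s).
$$

The factors $2/d(j,k)$ add only $O(M^{-1/2})$ to this sum. Indeed, the $O(\sqrt M)$ terms with $d(j,k)\le\sqrt M$ are each $O(1/M)$, and in the other terms the factor is at most $2M^{-1/2}$. The Schur test with weights $\sqrt{t'_j}$ thus yields

$$
\|S\|\le\tan(\pi s)+O(M^{-1/2}).
$$

Fix $M$ so large that $1+yS$ is bounded below by a positive constant, uniformly in $L$ and $m$. Then $D(1+K)^{-1}D^{-1}$ has bounded norm, so the entry in (4.3) is $O(e^{-s(t_m-t_0)})$. Finally,

$$
e^{(t_m-t_0)/2}=\frac{\sin(\pi(m+M)/L)}{\sin(\pi M/L)}\ge\frac d{\pi M}.\qquad\square
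$$

*Proof of Theorem 4.1.* By rotation invariance we may take $I=\{1,\dots,m\}$. Set $y=(3/4)^{n-1}$, and choose $s$ as in Lemma 4.2. The function $R=(\psi_+\psi_-)^{n-1}y^{-N}$ is even, and it is log-supermodular by Lemma 3.1. Proposition 3.4 and Hölder's inequality give

$$
\sum_\alpha(\psi_+\psi_-)^n\le Q(y)\sum_\alpha(\psi_+\psi_-)^{n-1}\psi_+^2
\le Q(y)\Big(\sum_\alpha(\psi_+\psi_-)^n\Big)^{1-\frac1n}\Big(\sum_\alpha\psi_+^{2n}\Big)^{\frac1n}.
$$

By Lemma 4.2, it follows that

$$
\sum_\alpha W(\alpha,+)^n\le Cd^{-2sn}\sum_\alpha\psi(\alpha,+)^{2n}.
$$

The same argument, applied to the complement of $I$, gives the analogous bound for $W(+,\beta)=\psi(+,\beta)\psi(-,\beta)$.

Now $W(+,+)=F(m)\ge1/(4d)$. Using Proposition 3.3 and then (3.2), we obtain

$$
\sum_\sigma W(\sigma)^n\le Cd^{\,n-4sn}\sum_{\alpha,\beta}\psi(\alpha,+)^{2n}\psi(+,\beta)^{2n}\le Cd^{-n(4s-1)}\sum_\sigma\psi(\sigma)^{2n}.
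$$

As $s>\frac14$, this proves the first bound in (4.1). The function $t\mapsto\log\mathbb E\rho_I^t$ is convex and vanishes at $t=0$ and $t=n$. Since $0<1<n$, the second bound follows after decreasing $\delta$. $\square$

## 5. Cutting the circle open

By Theorem 2.1, under $\mu_L$ the wall set equals $X$ with probability $Z(X)^n/\Xi_L$, where

$$
\Xi_L:=\sum_XZ(X)^n.
$$

Consider also a segment with sites $0,\dots,m$, and number its bonds $1,\dots,m$. Join any two bonds $i<j$ by one arc, of weight $\lambda(j-i)$, covering the sites between them. Let $Z^\circ_m(X)$ be the total weight of the currents on the segment with boundary $X$, and set

$$
\xi_m:=\sum_{X\subseteq\{1,\dots,m\}}Z^\circ_m(X)^n,\qquad\xi_0:=1.
$$

**Theorem 5.1.** *The limit $f=\lim m^{-1}\log\xi_m$ exists and is finite. The numbers $\nu_m:=\xi_me^{-fm}$ converge to a positive limit $\nu$, and the numbers $\kappa_L:=\Xi_Le^{-fL}$ stay between two positive constants.*

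Given $X$, let $P_X$ be the law of a current on the circle with boundary $X$, chosen proportionally to its weight. For a non-empty set $T$ of sites, define

$$
u_T(X):=P_X(\text{no site of }T\text{ is covered}).
$$

Then $u_TZ$ is the analog of $Z$ in which the arcs covering a site of $T$ are omitted. If $T$ divides the circle into segments with $m_1,\dots,m_k$ bonds, we thus have

$$
\mathbb E\,u_T^n=\frac{\xi_{m_1}\cdots\xi_{m_k}}{\Xi_L}.\tag{5.1}
$$

For bonds $a$, $b$, set $\rho_{ab}=Z(X\triangle\{a\}\triangle\{b\})/Z(X)$. Theorem 4.1 says that

$$
\mathbb E\rho_{ab}\le C(1+d(a,b))^{-\delta}.\tag{5.2}
$$

Under $P_X$, an arc $e$ with ends $a$, $b$ has mean multiplicity $\lambda_e\rho_{ab}$.

Fix $M\le L/2$, and call an arc *short* if its length is at most $M$, and *long* otherwise. Let $g_T(X)$ be the $P_X$-probability that no long arc covers a site of $T$. Each site is covered by $\min(r,L)$ arcs of length $r$, so (5.2) gives

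$$
\mathbb E(1-g_T)\le C|T|\sum_{r>M}\frac{\min(r,L)}{r^2\,(1+d(0,r))^{\delta}}\le C|T|M^{-\delta}.\tag{5.3}
$$

For the last step, split the terms with $r>L/2$ into blocks of $L$ consecutive terms. Together they contribute $O(L^{-\delta})$.

For a set $B$ of sites, let $X^B$ be the wall set obtained from $X$ by reversing the spins in $B$.

**Lemma 5.2.** *Let $1\le|T|\le2$. Then*

$$
g_T(X)\le C_M\sum_Bu_T(X^B),\tag{5.4}
$$

*where $B$ ranges over the sets of sites at distance less than $M$ from $T$. Moreover, $\mathbb E\,u_T^n\ge c$.*

*Proof.* Take a current counted by $g_T(X)$, and remove its arcs that cover a site of $T$. These are all short. What remains covers no site of $T$ and has boundary $X^B$, where $B$ is the set of sites covered an odd number of times by the removed arcs. The possible removed currents have total weight at most $C_M$. Since $Z(X^B)\le C_MZ(X)$ by (2.2), we obtain (5.4).

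By (2.2), the map $X\mapsto X^B$ also changes probabilities by a factor of at most $C_M$. Choose $M$ so that (5.3) gives $\mathbb Eg_T\ge\frac12$. Then (5.4) implies $\mathbb Eu_T\ge c$, and Jensen's inequality gives the last statement for $L\ge2M$. For the finitely many remaining $L$, it holds because $u_T(\emptyset)>0$. $\square$

The numbers $\xi_m$ satisfy a renewal equation with non-negative coefficients, even when $n$ is not an integer. This is an instance of Kingman's theorem on powers of renewal sequences [12], in its matrix form [3]. We include the short proof.

Fix $X\subseteq\{1,\dots,m\}$. For $0\le i\le j\le m$, let $A_{ij}$ be the total weight of the currents on the bonds $i+1,\dots,j$ with boundary $X\cap(i,j]$; thus $A_{ii}=1$. Define $B^*_{ij}$, for $i<j$, recursively by

$$
A_{ij}^n=\sum_{i<l\le j}B^*_{il}\,A_{lj}^n.\tag{5.5}
$$

Note that $B^*_{ij}$ depends only on the walls in $(i,j]$, in a translation invariant way.

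**Lemma 5.3.** *All the numbers $B^*_{ij}$ are non-negative.*

*Proof.* Let $B_{kj}$ be the part of $A_{kj}$ coming from currents that cover all sites strictly between $k$ and $j$. Classifying currents by their last uncovered site before $j$ gives

$$
A_{ij}=\sum_{i\le k<j}A_{ik}B_{kj}.
$$

Suppose that $B^*_{il}\ge0$ for $i<l<j$. By Minkowski's inequality and (5.5),

$$
\Big(\sum_{i<l<j}B^*_{il}A_{lj}^n\Big)^{1/n}
\le\sum_{i<k<j}B_{kj}\Big(\sum_{i<l\le k}B^*_{il}A_{lk}^n\Big)^{1/n}
=\sum_{i<k<j}A_{ik}B_{kj}\le A_{ij}.
$$

Thus $B^*_{ij}\ge0$, and the lemma follows by induction. $\square$

*Proof of Theorem 5.1.* Omitting the arcs that cover one site shows that $\xi_{m+m'}\ge\xi_m\xi_{m'}$ and $\Xi_L\ge\xi_L$. By Fekete's lemma, $f$ exists and equals $\sup m^{-1}\log\xi_m$.

Apply (5.1) and Lemma 5.2 with $L=2m$ and $T=\{0,m\}$. This gives $\xi_m^2\ge c\,\Xi_{2m}\ge c\,\xi_{2m}$ for $m\ge2$. Iterating, we see that $f$ is finite and that $c\le\nu_m\le1$. For a single site $t$ we have $c\le\mathbb Eu_t^n=\nu_L/\kappa_L\le1$, which proves the statement about $\kappa_L$.

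Summing (5.5) over $X$, we obtain

$$
\nu_m=\sum_{l=1}^mb_l\,\nu_{m-l},\qquad b_l:=e^{-fl}\sum_{X\subseteq\{1,\dots,l\}}B^*_{0l}.
$$

By Lemma 5.3 the $b_l$ are non-negative, and $b_1=\nu_1>0$. For $0<z<1$ we have $(1-\sum b_lz^l)\sum\nu_mz^m=1$, and letting $z\to1$ gives $\sum b_l=1$. By the renewal theorem [6, Ch. XIII], $\nu_m$ converges to $\nu=1/\sum lb_l$. This limit is positive because $\nu_m\ge c$. $\square$

## 6. The constant term

We can now prove the conjecture of [20] for $n>1$.

**Theorem 6.1.** *For every real $n>1$ we have, as $L\to\infty$, that*

$$
R_n(L)=a_nL+\log2+o(1),\qquad a_n=\frac1{n-1}\left(\frac n4\log\frac\pi2-f\right),\tag{6.1}
$$

*where $f=f(n)$ is the limit in Theorem 5.1.*

**Remark 2.** By Kramers–Wannier duality, the entropy in the basis of the transverse field is $R_n(L)-\log2$ (see [20, (9)]). Its constant term is therefore 0 for all $n>1$, which is the statement examined order by order in [17].

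By Theorem 2.1,

$$
\sum_\sigma p(\sigma)^n=2^{1-n}(2/\pi)^{nL/4}\,\Xi_L.
$$

Thus (6.1) is equivalent to $\kappa_L\to1$. We deduce this from the behavior of the random variable

$$
Y:=\frac1L\sum_{t\in\mathbb Z_L}u_t^n.
$$

The first step is to show that distant cuts are nearly independent, given the walls.

**Lemma 6.2.** *Let $1\le|T|\le2$. Then $\mathbb E\,|u_{T\cup\{t\}}-u_Tu_t|\to0$ as $d(t,T)\to\infty$, uniformly in $L$.*

*Proof.* Fix $M$, and let $v_T(X)$ be the $P_X$-probability that no short arc covers a site of $T$. By (5.3), replacing each $u$ by $v$ changes the expectation in the statement by $O(M^{-\delta})$. It is therefore enough to prove the statement for $v$.

The short arcs covering a site of $T$ have their ends in a set $V_T$ of at most $2M|T|$ bonds, all within distance $M$ of $T$. Define $V_t$ in the same way. Let $\omega$, $\omega'$ be independent with law $P_X$, and write $a\leftrightarrow b$ if the bonds $a$, $b$ are joined by a chain of arcs of $\omega+\omega'$.

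Interchange $\omega$ and $\omega'$ on the connected components that meet $V_t$. This operation preserves the sum, the product of the weights, and both boundaries. If $V_t$ is not connected to $V_T$, it exchanges the short arcs covering $t$ and leaves in place those covering $T$. Hence

$$
|v_{T\cup\{t\}}-v_Tv_t|\le\sum_{a\in V_t,\ b\in V_T}(P_X\otimes P_X)(a\leftrightarrow b).
$$

By the switching lemma [1], the total weight of the pairs with $a\leftrightarrow b$ is unchanged if both boundaries are changed from $X$ to $X\triangle\{a,b\}$. Each term on the right is therefore at most $\min(1,\rho_{ab}^2)\le\rho_{ab}$. The result follows from (5.2). $\square$

**Proposition 6.3.** *As $L\to\infty$, $Y$ converges to $\nu$ in probability.*

*Proof.* Let $1\le k\le3$. For all but a vanishing fraction of the $k$-tuples of sites, the mutual distances exceed $\sqrt L$. For these, Lemma 6.2, (5.1) and Theorem 5.1 give

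$$
\mathbb E\,u_{t_1}^n\cdots u_{t_k}^n=\mathbb E\,u^n_{\{t_1,\dots,t_k\}}+o(1)=\frac{\nu^k}{\kappa_L}+o(1).
$$

Thus $\mathbb EY^k=\nu^k/\kappa_L+o(1)$, and consequently

$$
\mathbb E\,Y(Y-\nu)^2\to0.\tag{6.2}
$$

It remains to rule out values of $Y$ close to 0.

Fix $M$ and a site $t$, and let $B$ be a set of sites at distance less than $M$ from $t$. If $d(x,t)\ge M$, then (2.2) applies to both $Z$ and $u_xZ$, and gives $u_x(X^B)\le C_Mu_x(X)$. Therefore

$$
Y(X^B)\le C_MY(X)+2M/L.
$$

Let $\eta>0$ and $\eta'=C_M\eta+2M/L$. By (5.4) and the change of variable $X\mapsto X^B$,

$$
\mathbb E[g_t;\,Y\le\eta]\le C_M\,\mathbb E[u_t;\,Y\le\eta'].
$$

Average over $t$. The average of the $u_t$ is at most $Y^{1/n}$, so (5.3) yields

$$
\mathbb P(Y\le\eta)\le CM^{-\delta}+C_M(\eta')^{1/n}.
$$

Letting first $L\to\infty$, then $\eta\to0$, and finally $M\to\infty$, we obtain

$$
\lim_{\eta\to0}\limsup_{L\to\infty}\mathbb P(Y\le\eta)=0.
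$$

Together with (6.2), this proves the statement. $\square$

*Proof of Theorem 6.1.* Since $0\le Y\le1$, Proposition 6.3 implies $\mathbb EY\to\nu$. On the other hand, $\mathbb EY=\nu_L/\kappa_L$ by (5.1), and $\nu_L\to\nu>0$. Thus $\kappa_L\to1$. $\square$

## 7. Long range order

The term $\log2$ in (6.1) suggests that $\mu_L$ is a mixture of two ordered phases. The following result confirms this.

**Theorem 7.1.** *For every real $n>1$ there is $m_*>0$ such that $\mathbb E\,\sigma_x\sigma_y\to m_*^2$ as $d(x,y)\to\infty$, uniformly in $L$.*

**Remark 3.** For $n=1$ the correlations of the infinite chain decay like $|x-y|^{-1/4}$ [16], so the range of $n$ cannot be extended to include 1. In the language of books, any real number of pages larger than two orders the binding, with no strengthening of its couplings.

*Proof.* A *word* of length $l$ is a spin configuration on the sites $0,\dots,l$ with $+$ at both ends. Give a word with wall set $X$ the weight $e^{-fl}B^*_{0l}$. For $|X|$ odd we have $B^*_{0l}=0$, by (5.5) and Lemma 5.3. The weights of the words thus add up to $\sum b_l=1$, and the mean length is $1/\nu$.

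Let $\mu^+$ be the stationary law on $\{\pm1\}^{\mathbb Z}$ obtained by concatenating independent words. Since $b_1>0$, it is mixing. We will take $m_*=|\mu^+(\sigma_0)|$.

Let $\mu^\circ_m$ be the law on words of length $m$ proportional to $Z^\circ_m(X)^n$. By (5.5), it is the law of a concatenation started at 0 and conditioned to have a word ending at $m$.

For $m>2M$, consider the shortest string of words that contains the sites $M,\dots,m-M$. A given string occupying $[i,j]\subseteq[0,m]$ has probability equal to the product of its weights multiplied by $\nu_i\nu_{m-j}/\nu_m$ under $\mu_m^\circ$, and by $\nu$ under $\mu^+$. As $M\to\infty$, the $\mu^+$-probability that $i\ge M/2$ and $m-j\ge M/2$ tends to 1. Hence the total variation distance satisfies

$$
\left\|\mu_m^\circ-\mu^+\right\|_{[M,\,m-M]}\le\epsilon(M),\qquad\epsilon(M)\to0.\tag{7.1}
$$

We claim that $\mu^+$ is not invariant under reversal of all spins. Take $L=2m$, $T=\{0,m\}$ and $I=\{1,\dots,m-1\}$. Suppose that $\sigma_0=\sigma_m=+$, and let $\alpha$, $\beta$ be the interior spins of the two halves of the circle. By (5.1) and Lemma 5.2, we have $\mu_L(\sigma)\ge c\,\mu^\circ_m(\alpha)\mu_m^\circ(\beta)$. Therefore

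$$
\mathbb E\rho_I^{n/2}=\sum_\sigma\sqrt{\mu_L(\sigma)\mu_L(\sigma^I)}\ge c\sum_\alpha\sqrt{\mu_m^\circ(\alpha)\,\mu_m^\circ(-\alpha)}.
$$

By (2.2), $\mu^\circ_m(\alpha)$ is at least $c_M$ times the probability of the restriction of $\alpha$ to $[M,m-M]$. If $\mu^+$ were invariant, (7.1) would bound the last sum below by $c_M(1-2\epsilon(M))$ for all large $m$. For large $M$ this contradicts Theorem 4.1.

The claim shows that there is a finite set $A$ of odd size with $\mu^+(\sigma_A)\ne0$, where $\sigma_A=\prod_{a\in A}\sigma_a$.

Next, cut the circle at a uniformly chosen site $t$, and sample the walls from $\mu_L^\circ$. The resulting law has density $\kappa_LY/\nu_L$ with respect to the law of the walls under $\mu_L$. By Section 6, this density tends to 1 in mean. Combining this with (7.1) and the mixing of $\mu^+$, we obtain, for any fixed sets $A'$, $A''$ of odd size,

$$
\mathbb E\,\sigma_{x+A'}\,\sigma_{y+A''}\to\mu^+(\sigma_{A'})\,\mu^+(\sigma_{A''}),\qquad d(x,y)\to\infty.\tag{7.2}
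$$

In particular, $\mathbb E\sigma_x\sigma_y\to m_*^2$.

Finally, $\mu_L$ is even and log-supermodular, and the functions $\sum_{a\in A}\sigma_{x+a}\pm\sigma_{x+A}$ are increasing. As in [15], the FKG inequality gives

$$
\mathbb E\,\sigma_{x+A}\,\sigma_{y+A}\le\sum_{a,b\in A}\mathbb E\,\sigma_{x+a}\sigma_{y+b}.
$$

By (7.2), it follows that $0<\mu^+(\sigma_A)^2\le|A|^2m_*^2$. $\square$

## 8. Concluding remarks

The assumption $n>1$ entered our arguments in two main ways. In Section 4 it made the extra factor $(\psi_+\psi_-)^{n-1}$ log-supermodular, and in Section 5 it allowed us to use Minkowski's inequality. Both fail for $n<1$. The prediction $r_n=0$ in that range, which is verified in [20] at $n=1/2$, is not settled here. The Shannon point $n=1$ has its own constant, which is studied in [11][18][20].

Our proof does not give the rate of convergence in (6.1). The expansion in [17] suggests an error of order $L^{2-2n}$ for $1<n<3/2$. It would also be interesting to apply the present method to an interval of length $\ell$ in the infinite chain, whose entropy is predicted [19][17] to contain the term $\frac n{16(n-1)}\log\ell$. This would require a version of Theorem 4.1 for the marginal law on the interval.

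## References

[1] M. Aizenman, Geometric analysis of $\phi^4$ fields and Ising models, *Comm. Math. Phys.* **86** (1982), 1–48.

[2] J. L. Cardy, The Ising model in a random boundary field, *J. Phys. A* **24** (1991), L1315.

[3] S. Chen, Proof of a conjecture concerning the Hadamard powers of inverse M-matrices, *Linear Algebra Appl.* **422** (2007), 477–481.

[4] J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* **34** (1973), 251–270.

[5] H. Duminil-Copin, C. Garban and V. Tassion, Long-range order for critical Book-Ising and Book-percolation, arXiv:2011.04644.

[6] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, New York, 1968.

[7] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, *Comm. Math. Phys.* **22** (1971), 89–103.

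[8] J. Ginibre, General formulation of Griffiths' inequalities, *Comm. Math. Phys.* **16** (1970), 310–328.

[9] F. Iglói, L. Turban and B. Berche, Ising models with star-like junctions, *J. Phys. A* **24** (1991), L1031.

[10] S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* **10** (1980), 467–498.

[11] K. Khanna, S. Murciano and R. Vasseur, The puzzle of the replica transition at Ising criticality, arXiv:2610.13802.

[12] J. F. C. Kingman, Powers of renewal sequences, *Bull. London Math. Soc.* **28** (1996), 527–532.

[13] D. E. Knuth, Overlapping Pfaffians, *Electron. J. Combin.* **3** (1996), no. 2, R5.

[14] J. L. Lebowitz, GHS and other inequalities, *Comm. Math. Phys.* **35** (1974), 87–92.

[15] C. M. Newman, Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* **74** (1980), 119–128.

[16] P. Pfeuty, The one-dimensional Ising model with a transverse field, *Ann. Physics* **57** (1970), 79–90.

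[17] M. A. Rajabpour, Microscopic origin of the Shannon–Rényi boundary phase in the critical Ising chain, arXiv:2609.27909.

[18] M. A. Rajabpour, Analytical results for the Shannon entropy of the critical transverse-field Ising chain, arXiv:2610.08591.

[19] J.-M. Stéphan, Shannon and Rényi mutual information in quantum critical spin chains, *Phys. Rev. B* **90** (2014), 045424.

[20] J.-M. Stéphan, G. Misguich and V. Pasquier, Rényi entropy of a line in two-dimensional Ising models, *Phys. Rev. B* **82** (2010), 125455.
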